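\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\Coind}{Coind}

\title{Euler Classes and the Level of Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

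\begin{document}

\begin{abstract}
We determine the level of the lens space $S^{2m-1}/(\Z/N)$ with its standard free involution, for every $N=2^{k-1}\ge 4$ and every $m\ge 16kN$. The level is $2\lceil m/N\rceil+1$, except that it is larger by two when $m\equiv N$ and by one when $m\equiv 2N$ modulo $4N$. Equivalently, we find the optimal Borsuk-Ulam theorem for $\Z/2^k$, apart from finitely many dimensions for each $k$. The case $N=2$ is a theorem of Stolz from 1989. For larger $N$ the problem lies far outside the stable range. We first solve its stable version, using an equivariant Moore spectrum. We then construct the unstable maps as long composites of maps between joins of spheres with Stiefel manifolds, each of which is in the stable range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{level} of a space $X$ with a free involution is the least $n$ for which there is a continuous map $X\to S^{n-1}$ carrying the involution to the antipodal map. Up to a shift by one it is the co-index of Conner-Floyd~\cite{CF}. The name comes from the work of Dai-Lam-Peng~\cite{DLP,DL}, who related it to the number of squares needed to represent $-1$ in a commutative ring. The Borsuk-Ulam theorem says that $S^{n-1}$ has level $n$. Exact values are scarce for other spaces, since one has to construct a map as well as find an obstruction.

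After spheres, the first examples are lens spaces. Multiplication by $e^{\pi i/N}$ on $\C^m$ induces a free involution of $S^{2m-1}/(\Z/N)$. Only the $2$-part of $N$ affects the level (Remark~\ref{weights}), so we take $N=2^{k-1}$ and denote the level by $\ell_k(m)$. Computing it amounts to finding the sharp Borsuk-Ulam theorem for $\Z/2^k$: we ask for the least $n$ admitting a map
\[
 f\colon S^{2m-1}\longrightarrow S^{n-1},\qquad f(e^{\pi i/N}v)=-f(v).
\]

The case $k=2$ concerns real projective spaces. Pfister-Stolz~\cite{PS} gave upper and lower bounds, and Stolz~\cite{Stolz} then proved that, for $m>1$,
\[
 \ell_2(m)=\begin{cases} m+1,& m\equiv 0,2 \pmod 8,\\ m+2,& m\equiv 1,3,4,5,7\pmod 8,\\ m+3,& m\equiv 6\pmod 8.\end{cases}
\]
This computation later turned out to be closely tied to the intersection forms of spin $4$-manifolds; see Furuta-Kametani-Matsue-Minami~\cite{FKMM}, and Hopkins-Lin-Shi-Xu~\cite{HLSX} for the solution of the corresponding stable problem for $\mathrm{Pin}(2)$. For general $k$, Bartsch~\cite{Bartsch} proved a lower bound with leading term $2m/N$. Meyer~\cite{Meyer} studied the analogous question for maps from lens spaces to spheres with an action of $\Z/p$, and Crabb~\cite{Crabb} revisited Borsuk-Ulam theorems for cyclic $p$-groups. Balderrama-Hou-Zhang~\cite{BHZ} solved a related stable problem, computing Mahowald invariants of elements of the Burnside ring of a cyclic $p$-group. To our knowledge, no exact formula for $\ell_k(m)$ has been available for any $k\ge3$.

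There is a specific difficulty in passing from $k=2$ to $k\geq 3$. Stable homotopy theory decides whether $f$ exists only when the dimension of the source is at most about twice that of the target. For an optimal $f$, the ratio of these dimensions is about $N$. Nor can one simply take joins of maps between smaller spheres, because the formula below shows that each join wastes a dimension. In this paper we overcome this by passing through spaces that are not spheres.

\subsection{Summary of Main Results}

Our main result, proved in \S\ref{mainproof}, is the following.

\begin{thm}\label{main}
Let $k\ge 3$, $N=2^{k-1}$ and $j=\lceil m/N\rceil$. If $j\ge 16k$, the level of $S^{2m-1}/(\Z/N)$ is
\begin{equation}\label{formula}
 \begin{cases}
 2j+3,& m\equiv N\pmod{4N},\\
 2j+2,& m\equiv 2N\pmod{4N},\\
 2j+1,&\text{otherwise.}
 \end{cases}
\end{equation}
\end{thm}

For each $k$ this leaves finitely many values of $m$, for which we do not determine the level. Some restriction is necessary, as \eqref{formula} fails for $k=m=3$; see \S\ref{discussion}. The proof is organized as follows.

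\begin{enumerate}
\item In \S\ref{prelim} we recall Euler classes in stable cohomotopy, and introduce an equivariant version $h$ of the degree two map of the sphere spectrum.
\item In \S\ref{lower} we use real and complex equivariant $K$-theory to show that \eqref{formula} is a lower bound for all $m\ge2$.
\item In \S\ref{stable} we solve the stable problem.
\begin{thm*}[Theorem~\ref{stablethm}]
Let $k\ge3$ and $m\ge N$. The order of nilpotence of the stable cohomotopy Euler class of the nontrivial real line bundle on $S^{2m-1}/(\Z/2^k)$ is given by \eqref{formula}.
\end{thm*}
\item In \S\ref{unstable} we construct the unstable maps. The stable argument relies on the fact that certain maps are annihilated by $h$. We use the Stiefel manifold $V_2(\R^r)$, with $r$ odd, to retain this information from one step of the construction to the next.
\item Appendix~\ref{adams} contains the only spectral sequence calculation that we need. It takes place in the first seven stems.
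\end{enumerate}

\section{Preliminaries: Representations, Euler Classes and a Moore Spectrum}\label{prelim}

This section fixes notation and records two tools: a criterion for extending equivariant maps, and a source of torsion in equivariant stable homotopy.

\subsection{Representations}

Let $k\ge2$ and $N=2^{k-1}$. Let $\T$ be the circle group, $G\subset\T$ the subgroup generated by $\zeta=e^{\pi i/N}$, and $K\subset G$ the subgroup of index two. We write $\sigma$ for the real sign representation of $G$ and $L$ for the standard character of $\T$, and put
\[
 \lambda_i=L^{2^i}\quad(0\le i\le k-1),\qquad \chi=\lambda_{k-1}.
\]
As a real representation of $G$, $\chi\cong2\sigma$. A \emph{complex representation} will always be a sum of the $\lambda_i$, so it carries an action of $\T$. Dimensions are real dimensions. We write $S(V)$ for the unit sphere of $V$ and $S^V$ for its one-point compactification. Thus $\ell_k(m)$ is the least $n$ for which there is a $G$-map $S(mL)\to S(n\sigma)$.

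\begin{rem}\label{weights}
Let $C$ be a cyclic group with Sylow $2$-subgroup $G$, acting freely on the unit sphere of a unitary representation $V$ of complex dimension $m$. Raising coordinates to suitable powers and normalizing gives a $G$-map $S(mL)\to S(V)$, and also a map $S(V)\to S(mL)$ that is equivariant for the projection $C\to G$. Hence the quotient of $S(V)$ by the index two subgroup of $C$ has level $\ell_k(m)$. Theorem~\ref{main} therefore applies to lens spaces of any order divisible by $4$, with arbitrary weights.
\end{rem}

\subsection{Euler Classes and the Stable Range}

Outside \S\ref{lower}, a \emph{$G$-spectrum} means a functor from $BG$ to spectra, and similarly for $\T$. For a $G$-space $Z$, let $Z^\diamond$ be the cofiber of $Z_+\to S^0$, that is, the unreduced suspension of $Z$. We use the same symbol for its suspension spectrum. Then $S(V)^\diamond=S^V$, and for joins we have $(Y*Z)^\diamond\simeq Y^\diamond\wedge Z^\diamond$. The \emph{Euler class} $a_V$ is the second map in the cofiber sequence
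\begin{equation}\label{cofiber}
 S(V)_+\longrightarrow S^0\xrightarrow{\ a_V\ } S^V,
\end{equation}
which is the sequence underlying the Gysin and Smith long exact sequences.

\begin{defn}
A map $\alpha\colon A\to B$ of $G$-spectra \emph{vanishes over} a $G$-space $Y$ if the composite $Y_+\wedge A\to A\to B$ is null. Equivalently, $\alpha$ extends over $Y^\diamond\wedge A$.
\end{defn}

If there is a $G$-map $Y\to S(V)$, then $a_V$ vanishes over $Y$. We will use two formal properties.
\begin{enumerate}
\item[(V1)] If $\alpha\colon A\to B$ vanishes over $Y$ and $\beta\colon B\to C$ vanishes over $Y'$, then $\beta\alpha$ vanishes over $Y*Y'$. To see this, compose the two extensions.
\item[(V2)] If $a_V$ vanishes over $Y$, then $a_V\wedge\alpha\colon Y_+\wedge A\to S^V\wedge B$ is null for every map $\alpha\colon Y_+\wedge A\to B$. To see this, use the diagonal of $Y$.
\end{enumerate}

The next lemma is a relative form of the standard fact that the Euler class is the only obstruction to a section in the stable range; compare~\cite{CJ,KW}.

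\begin{lem}\label{extend}
Let $Y$, $Z$, $Z'$ be finite $G$-complexes, with $Y$ free, and let $\iota\colon Z\to Z'$ be a $G$-map. Suppose that $Z'$ is $(c-1)$-connected, where $c\geq 2$, and that $\dim(Z*Y)\le 2c-1$. If $\iota^\diamond$ vanishes over $Y$, then $\iota$ extends to a $G$-map $Z*Y\to Z'$.
\end{lem}

\begin{proof}
The join is obtained from $Z$ by attaching $CZ\times Y$ along $Z\times Y$, where $CZ$ is the cone. So we must extend a section of a bundle with fiber $Z'$ from $(Z\times Y)/G$ to $(CZ\times Y)/G$.

Let $\Pi$ be the space of paths in $\Omega^\infty\Sigma^\infty Z'^\diamond$ between the two poles of $Z'^\diamond$. By the Freudenthal theorem, the natural $G$-map $Z'\to\Pi$ is $(2c-1)$-connected. It therefore suffices to extend the section after replacing the fiber by $\Pi$. For a free $G$-complex $X$, a $G$-map $X\to\Pi$ is a nullhomotopy of the stable map $X_+\to S^0\to Z'^\diamond$. The obstruction to extending the given nullhomotopy from $Z\times Y$ to $CZ\times Y$ is the induced map on the cofiber $Y_+\wedge Z^\diamond$. This map is $\iota^\diamond$ composed with the projection, which is null by hypothesis.
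\end{proof}

\subsection{An Equivariant Moore Spectrum}

Let $\varepsilon\colon S^0\to S^0$ be the stable class of the map $-1\colon S^\sigma\to S^\sigma$. Put $h=1-\varepsilon$, and let $M$ be the cofiber of $h$. Both are pulled back from $G/K$. The underlying degree of $h$ is $2$, so the underlying spectrum of $M$ is the mod $2$ Moore spectrum. For the group of order two, this spectrum is familiar from work on periodic self-maps, such as~\cite{BGL}.

\begin{lem}\label{hkills}
Let $A$ be a $\T$-spectrum and $W$ a complex representation. Every map of $G$-spectra $A\to S^{W\oplus\sigma}$ or $A\to S^W\wedge M$ is annihilated by $h$.
\end{lem}

\begin{proof}
Since $G$ is abelian, the action of $\zeta$ defines an automorphism $\zeta_B$ of every $G$-spectrum $B$. It is natural in $B$ and compatible with smash products. If $B$ is a $\T$-spectrum, then $\zeta_B$ is homotopic to the identity, because $\T$ is abelian and connected. Hence $\zeta_B=\varepsilon$ for $B=S^{W\oplus\sigma}$.

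The cofiber $S^\sigma\wedge M$ of $1-\zeta_{S^\sigma}$ is the mapping torus $\T_+\wedge_G S^\sigma$, which is a $\T$-spectrum. Thus $\varepsilon\zeta_M=1$. As $\varepsilon^2=1$, we also have $\zeta_B=\varepsilon$ for $B=S^W\wedge M$. In both cases a map $y\colon A\to B$ satisfies $y=y\zeta_A=\zeta_By=\varepsilon y$.
\end{proof}

\section{Lower Bounds from Equivariant $K$-Theory}\label{lower}

In this section we compute the $K$-theoretic degree of an equivariant map. This is the usual source of lower bounds in Borsuk-Ulam problems, and its real form is used in the same way for $\mathrm{Pin}(2)$; see~\cite{FKMM,HLSX} and the references there.

Let $v$ be the $2$-adic valuation on $\Z[\zeta]$, normalized by $v(1-\zeta)=1$, so that $v(2)=N$. We use the Thom isomorphism in $K_G$ for complex representations and in $\KO_G$ for spin representations~\cite{Atiyah}. An even multiple of a complex character is spin, and the complexification of its real Thom class is its complex Thom class times a sign and a linear character. We also use that $\KO^*_H(\mathrm{pt})$, for a cyclic group $H$, is a sum of copies of $\KO^*(\mathrm{pt})$ and $K^*(\mathrm{pt})$ indexed by the real irreducible representations~\cite{AS}. In particular $\KO_K^5(\mathrm{pt})=0$, and the complexification $\sum_{i\in\Z/2N} x_iL^i$ of an element of $\KO_G^4(\mathrm{pt})$ satisfies
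\begin{equation}\label{quat}
 x_i=x_{-i},\qquad x_0\equiv x_N\equiv0\pmod 2.
\end{equation}

\begin{prop}\label{lowerbound}
Let $k\ge3$ and $m\ge2$. If $a_\sigma^n$ vanishes over $S(mL)$, then $n$ is at least the number in \eqref{formula}.
\end{prop}

\begin{proof}
Since $S(mL)$ is free, the vanishing also holds in genuine $G$-spectra. By \eqref{cofiber} there is a genuine stable map $y\colon S^{mL}\to S^{n\sigma}$ with $y\,a_{mL}=a_\sigma^n$. We are free to increase $n$, so it suffices to exclude three cases.

\emph{Case 1: $n=2j$.} More generally, let $n=2r$ with $r<m$. Then $y$ pulls the Thom class of $r\chi$ back to $x$ times the Thom class of $mL$, for some virtual character $x=\sum x_iL^i$. Restricting to the origin gives
\[
 (1-\chi)^r=x\,(1-L)^m.
\]
Thus $x$ vanishes on $K\setminus\{1\}$. It vanishes at $1$ as well, because the underlying map of $y$ has finite order. Hence $x_{i+N}=-x_i$, and
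\begin{equation}\label{xg}
 x(\zeta)=2\sum_{i=0}^{N-1}x_i\zeta^i .
\end{equation}
It follows that $Nr-m=v(x(\zeta))\ge N$, so $r\ge j+1$. Since $j<m$, this excludes $r=j$.

\emph{Case 2: $m=Nj$, $j\equiv1\pmod4$ and $n=2j+2$.} The representations $mL$ and $n\sigma$ are spin, of dimensions $0$ and $4$ modulo $8$. Define $x\in\KO_G^4(\mathrm{pt})$ as above, using real Thom classes. Its character again vanishes on $K$, and $v(x(\zeta))=N(j+1)-Nj=N$. On the other hand, \eqref{quat} gives $x_{N-i}=-x_{-i}=-x_i$, so $\sum_{i=0}^{N-1}x_i=x_0$ is even. By \eqref{xg}, $v(x(\zeta))>N$, a contradiction.

\emph{Case 3: $m=Nj$, $j\equiv2\pmod4$ and $n=2j+1$.} Now $j\chi$ is spin of dimension $4$ modulo $8$. Pulling its Thom class back along $y\colon S^{mL}\to S^{j\chi}\wedge S^\sigma$ gives the Thom class of $mL$ times an element of $\KO_G^{4+\sigma}(\mathrm{pt})$. The sequence \eqref{cofiber} for $V=\sigma$ induces an exact sequence
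\[
 \KO_K^4(\mathrm{pt})\xrightarrow{\ \mathrm{Ind}\ }\KO_G^4(\mathrm{pt})\xrightarrow{\ a_\sigma\ }\KO_G^{4+\sigma}(\mathrm{pt})\longrightarrow \KO_K^5(\mathrm{pt})=0,
\]
so this element is $a_\sigma x$ for some $x\in\KO_G^4(\mathrm{pt})$. Let $e$ denote the $\KO_G$-Euler class. Restriction to the origin shows that $e(j\chi)-x\,e(mL)$ is annihilated by $a_\sigma$. It is therefore induced from $K$, and its character vanishes at $\zeta$. Both Euler classes have valuation $Nj$ at $\zeta$, so $v(x(\zeta))=0$. But $x(\zeta)\equiv x(1)$ modulo $1-\zeta$, and $x(1)$ is even by \eqref{quat}.
\end{proof}

\section{The Stable Problem}\label{stable}

We now show that the bound of Proposition~\ref{lowerbound} is stably sharp. The method is to enlarge the source of a known map in small steps. Each step is an equivariant version of the Toda bracket $\langle -,2,8\sigma\rangle$ that defines Adams periodicity~\cite{Adams}, where for this sentence alone $\sigma$ is the Hopf map.

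\subsection{Exchanging Representations}

\begin{defn}
For complex representations $V'$ and $V$, write $V'\preceq V$ if the composite $S^0\xrightarrow{a_V}S^V\to S^V\wedge M$ vanishes over $S(V')$. Equivalently, the restriction of $a_V$ to $S(V')_+$ is divisible by $h$.
\end{defn}

\begin{lem}\label{formal}
Suppose $V'\preceq V$.
\begin{enumerate}
\item If $y\colon S^V\to B$ is annihilated by $h$, then $y\,a_V$ vanishes over $S(V')$.
\item If $V\preceq U$, then $V'\preceq U$.
\item If $W'\preceq W$, then $V'\oplus W'\preceq V\oplus W$.
\end{enumerate}
\end{lem}

\begin{proof}
On $S(V')_+$ we have $a_V=hz$ for some $z$, so $y\,a_V=(hy)z=0$. This proves (1). For (2), apply (1) to an extension $y\colon S^V\to S^U\wedge M$ of $a_U$, which is annihilated by $h$ by Lemma~\ref{hkills}. Finally, smashing an extension $S^{V'}\to S^V\wedge M$ with $S^W$ shows that $V'\oplus W\preceq V\oplus W$. Part (3) follows from this and (2).
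\end{proof}

\begin{prop}\label{moves}
The following relations hold.
\begin{enumerate}
\item[(a)] $8\lambda_i\preceq4\lambda_{i+1}$ for $0\le i\le k-2$.
\item[(b)] $6\lambda_i\preceq\lambda_{i+1}\oplus\lambda_{i+2}$ for $0\le i\le k-3$.
\item[(c)] $\lambda_0\preceq\lambda_1$ and $3\lambda_0\preceq2\lambda_1$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{adams}. Iterating (a) gives
\begin{equation}\label{fours}
 2^icL\preceq c\lambda_i\qquad\text{whenever }4\mid c.
\end{equation}
Put $P=4NL$. Since $ha_\sigma=0$, we obtain the following for every $k\ge2$.

\begin{cor}\label{period}
We have $P\preceq 2N\lambda_1$ and $P\preceq4\chi$, and $a_\sigma^9$ vanishes over $S(P)$.
\end{cor}

\subsection{Nilpotence of the Euler Class}

Assume $k\ge3$, and define
\[
 \mu(j)=\begin{cases}Nj,&j\equiv0,3\pmod4,\\ Nj-1,&j\equiv1,2\pmod4.\end{cases}
\]

\begin{prop}\label{stablemaps}
For $j\ge2$, the class $a_\sigma^{2j+1}$ vanishes over $S(\mu(j)L)$.
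\end{prop}

\begin{proof}
Identify $2\lambda_{k-2}$ with the quaternions, on which $\zeta$ acts as left multiplication by $\mathbf j$. The Hopf map $q\mapsto q^{-1}\mathbf iq$ is then a $G$-map $S(2\lambda_{k-2})\to S(3\sigma)$. Let
\[
 V_j=\begin{cases} j\chi,& 4\mid j,\\ 2\lambda_{k-2}\oplus(j-1)\chi,&\text{otherwise.}\end{cases}
\]
In either case there is a $G$-map $S(V_j)\to S((2j+1)\sigma)$. By Lemmas~\ref{hkills} and~\ref{formal}(1), it suffices to prove $\mu(j)L\preceq V_j$. Since $P\preceq4\chi$, we may assume $2\le j\le5$.

The case $j=4$ is Corollary~\ref{period}. For $j=3$, relation (b) and \eqref{fours} give $3NL\preceq12\lambda_{k-3}\preceq V_3$. For the remaining cases, (b) and (a) give
\[
 \lambda_{k-2}\oplus6\lambda_{k-3}\preceq V_2,\qquad 2\lambda_{k-2}\oplus16\lambda_{k-3}\preceq V_5.
\]
The left sides have the form $e\lambda_{i+1}\oplus c\lambda_i$, where
\[
 e\in\{1,2\},\qquad c\ge2e,\qquad c\equiv2e\pmod4,\qquad 2^i(2e+c)=Nj.
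\]
If $i\ge1$, use (b) $e$ times and (a) $(c-2e)/4$ times to obtain
\[
 e\lambda_i\oplus(2c+2e)\lambda_{i-1}\preceq e\lambda_{i+1}\oplus c\lambda_i.
\]
The new representation has the same form, with $i$ lowered by one. When $i=0$, relation (c) gives $(2e-1+c)L\preceq e\lambda_1\oplus c\lambda_0$, and $2e-1+c=Nj-1$.
\end{proof}

\begin{thm}\label{stablethm}
For $k\ge3$ and $m\ge N$, the least $n$ such that $a_\sigma^n$ vanishes over $S(mL)$ is given by \eqref{formula}.
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{lowerbound}. If $m\le\mu(j)$, then $j\geq2$ and the upper bound is Proposition~\ref{stablemaps}. If $m=Nj$ with $j\equiv1\pmod 4$, apply that proposition to $j+1$. If $m=Nj$ with $j\equiv2\pmod4$, then $mL\preceq4\lambda_{k-2}\oplus(j-2)\chi$ by \eqref{fours}. The smash product of two suspended Hopf maps and an identity map goes from the sphere of the latter representation to $S^{(2j+2)\sigma}$. It is annihilated by $h$ because its first factor is, so Lemma~\ref{formal}(1) applies.
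\end{proof}

\section{Desuspension through Stiefel Manifolds}\label{unstable}

In this section we turn the stable maps of \S\ref{stable} into maps of spaces. Let $G$ act on the Stiefel manifold $V_2(\R^r)$ of orthonormal pairs by $\zeta(x,y)=(-x,-y)$. For odd $r\ge3$ and $w\ge0$, put
\[
 Z(r,w)=V_2(\R^r)*S(w\chi).
\]
Projection to the first vector gives a $G$-map
\begin{equation}\label{last}
 Z(r,w)\longrightarrow S((r+2w)\sigma).
\end{equation}
For a representation $U$, the space $Z(r,w)*S(U)$ has dimension $d$ and is $(c-1)$-connected, where
\begin{equation}\label{numerics}
 d=2r-3+2w+\dim U,\qquad c=r-2+2w+\dim U.
\end{equation}
We will absorb the summands of $mL$ into $Z(r,w)$, one copy of $P$ at a time. In \S\ref{stabletype} we describe $Z(r,w)^\diamond$ in a way that makes it possible to construct stable maps into it. In \S\ref{threemaps} we realize these maps, and in \S\ref{mainproof} we compose them.

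\subsection{The Stable Type of the Intermediate Spaces}\label{stabletype}

\begin{defn}
A \emph{pair} $(E,R)$ consists of a complex representation $E$ and an odd-dimensional real subspace $R$ of its $\chi$-isotypic summand. The pair is \emph{totally real} if $R\cap iR=0$. A \emph{morphism} $(E,R)\to(E',R')$ is an inclusion $E\subset E'$ of complex representations such that $R'\cap E\subset R$.
\end{defn}

The subspace $R$ is $G$-invariant, and $(E\setminus R)^\diamond\simeq S^{E/R}$. As a representation of $G$, the quotient $E/R$ is the sum of $\sigma$ and a complex representation. Let $\T R$ be the union of the $\T$-translates of $R$. The $\T$-space $E\setminus\T R$ is functorial in the pair.

Suppose that $(E,R)$ is totally real, with $\dim R=r\ge3$ and $E=\C R\oplus w\chi\oplus U$. Then $\C R\setminus\T R$ consists of the vectors $x+iy$ with $x,y\in R$ linearly independent. Hence there is a $G$-homotopy equivalence
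\begin{equation}\label{model}
 E\setminus\T R\simeq Z(r,w)*S(U).
\end{equation}

Let $\Coind$ be the right adjoint of the restriction from $\T$-spectra to $G$-spectra. For any pair, define a $\T$-spectrum $F(E,R)$ by the homotopy pullback square
\begin{equation}\label{square}
\begin{tikzcd}
 F(E,R)\arrow[r]\arrow[d]&\Coind\,(E\setminus R)^\diamond\arrow[d]\\
 (E\setminus0)^\diamond\arrow[r]&\Coind\,(E\setminus0)^\diamond.
\end{tikzcd}
\end{equation}
The inclusions $\varnothing\subset E\setminus\T R\subset E\setminus R\subset E\setminus0$ give natural $\T$-maps $S^0\to(E\setminus\T R)^\diamond\to F(E,R)$. We write $\pi\colon F(E,R)\to S^{E/R}$ for the $G$-map adjoint to the top row.

\begin{lem}\label{pullback}\hfill
\begin{enumerate}
\item As a $G$-spectrum, the fiber of the top row of \eqref{square} is $\Sigma^{-2}S^E$, naturally in the pair.
\item If $(E,R)$ is totally real, then $(E\setminus\T R)^\diamond\to F(E,R)$ is an equivalence.
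\end{enumerate}
\end{lem}

\begin{proof}
The two rows have the same fiber. The bottom row is obtained by mapping $(\T/G)_+\to S^0$ into $S^E$, so its fiber is the spectrum of maps from $(\T/G)^\diamond$ to $S^E$. Since $G$ acts trivially on the circle $\T/G$, this proves (1).

For (2), let $A\subset E$ be one of the cones $0$, $R$ or $\T R$. Let $A_1=A\cap S(E)$, and let $A^+=A_1^\diamond$ be the one-point compactification of $A$. Normalizing $(1-t)x-ta$ defines a map $(S(E)\setminus A_1)*A_1\to S(E)$. By Spanier-Whitehead duality, it induces an equivalence from $(E\setminus A)^\diamond$ to the spectrum of maps $A^+\to S^E$. This equivalence is natural in $A$ and equivariant for the stabilizer of $A$. It therefore identifies the square \eqref{square}, with $(E\setminus\T R)^\diamond$ in place of $F(E,R)$, with the result of mapping
\[
\begin{tikzcd}
 (\T/G)_+\arrow[r]\arrow[d]&\T_+\wedge_GR^+\arrow[d]\\
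 S^0\arrow[r]&(\T R)^+
\end{tikzcd}
\]
into $S^E$. As $R$ is totally real, $zR\cap R=0$ unless $z^N=\pm1$, that is, unless $z\in G$. So the last square is a pushout along a cofibration, and (2) follows.
\end{proof}

The next lemma shows that the fiber $\Sigma^{-2}S^E$ can be ignored, at the cost of enlarging $E$. The point is that this need not enlarge $E/R$, which is what determines the final target sphere.

\begin{lem}\label{enlarge}
Let $Y$ be a $\T$-space over which $a_\sigma^{2d}$ vanishes. Let $\alpha\colon A\to F(E,R)$ be a map of $\T$-spectra such that $\pi\alpha$ vanishes over $Y$. Then for every morphism $(E,R)\to(E\oplus d\chi,R')$, the composite $A\to F(E\oplus d\chi,R')$ vanishes over $Y$ as a map of $G$-spectra.
\end{lem}

\begin{proof}
By adjunction, the $\T$-map $Y_+\wedge A\to\Coind S^{E/R}$ is null. Hence the $G$-map $Y_+\wedge A\to F(E,R)$ lifts to a map $\beta\colon Y_+\wedge A\to\Sigma^{-2}S^E$. By Lemma~\ref{pullback}(1), its composite with $F(E,R)\to F(E\oplus d\chi,R')$ factors through $a_\chi^d\wedge\beta$. This is null by (V2).
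\end{proof}

\begin{cor}\label{twosteps}
Let $(E,R)$ be a pair. Each of the following composites of morphisms induces a map on $F$ that vanishes over $S(P)$.
\begin{enumerate}
\item $(E,R)\to(E,R_1)\to(E\oplus5\chi,R')$, where $R_1\subset R$ has codimension $8$.
\item $(E,R)\to(E\oplus2N\lambda_1,R)\to(E\oplus2N\lambda_1\oplus5\chi,R')$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\alpha$ be the map induced by the first morphism. Then $\pi\alpha=a_V\wedge\pi$, where $V=4\chi$ in (1) and $V=2N\lambda_1$ in (2). By Corollary~\ref{period}, $a_V$ is divisible by $h$ on $S(P)_+$. By Lemma~\ref{hkills}, $h$ annihilates $\pi\colon F(E,R)\to S^{E/R}$. So $\pi\alpha$ vanishes over $S(P)$. The class $a_\sigma^{10}$ also vanishes over $S(P)$, and Lemma~\ref{enlarge} applies.
\end{proof}

\begin{rem}\label{graph}
Suppose that $(E,R)$ is totally real and that the orthogonal complement of $\C R$ contains a copy of $5\chi$. Using this copy for the first coordinate, set
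\[
 R'=R\oplus\{(\bar x,x):x\in\C^5\}\subset E\oplus5\chi.
\]
Then $R'\cap E=R$, and $R'$ is totally real of dimension $\dim R+10$.
\end{rem}

\subsection{Three Maps in the Stable Range}\label{threemaps}

The first map below starts the construction, and the second absorbs a copy of $P$. Both lie in the stable range because a large sphere $S(bL)$ is carried along. No such sphere remains for the last copy of $P$, so we halve that copy repeatedly using the third map.

\begin{prop}\label{three}
There exist $G$-maps as follows, where $r$ is odd.
\begin{enumerate}
\item[(A)] $S((\mu(j)+b)L)\to Z(2j-3,2)*S(bL)$, for $k\ge3$, $7\le j\le10$ and $b\ge10N$.
\item[(B)] $Z(r,w)*S(bL)*S(P)\to Z(r+2,w+3)*S(bL)$, for $r\ge9$ and $b\ge4N$.
\item[(C)] $Z(r,w)*S(P)\to Z(r+10,w-5)*S(2N\lambda_1)$, for $k\geq 2$, $r\geq 3$ and $w\ge5$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (B). Take a totally real pair with $E=(r+w)\chi\oplus bL$ and $\dim R=r$, and choose $R_1\subset R$ of codimension $8$. The complement of $\C R_1$ contains $8\chi$, so Remark~\ref{graph} gives a morphism from $(E,R_1)$ to a totally real pair $(E\oplus5\chi,R')$ with $\dim R'=r+2$. By \eqref{model}, the inclusion of complements is a $G$-map
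\[
 \iota\colon Z(r,w)*S(bL)\longrightarrow Z(r+2,w+3)*S(bL).
\]
By Lemma~\ref{pullback}(2) and Corollary~\ref{twosteps}(1), $\iota^\diamond$ vanishes over $S(P)$. By \eqref{numerics}, the dimension hypothesis of Lemma~\ref{extend} reads
\[
 2r-3+2w+2b+8N\le2(r+2w+2b+6)-1.
\]
This holds since $b\ge4N$, so $\iota$ extends as required.

For (C), take a totally real pair with $E=(r+w)\chi$ and $\dim R=r$. Since $w\ge5$, Remark~\ref{graph} applies to $(E\oplus2N\lambda_1,R)$. We obtain a $G$-map $\iota\colon Z(r,w)\to Z(r+10,w-5)*S(2N\lambda_1)$, and $\iota^\diamond$ vanishes over $S(P)$ by Corollary~\ref{twosteps}(2). This time the hypothesis of Lemma~\ref{extend} is
\[
 2r-3+2w+8N\le2(r-2+2w+4N)-1,
\]
which holds since $w\ge1$.

For (A), we use pairs that are not totally real. Put $i=j-4\geq 3$ and $Y=S(\mu(i)L)$. Let $E_0=(i+1)\chi$, and let $R_0\subset E_0$ be a real line. The composite $S^0\to F(E_0,R_0)\to S^{E_0/R_0}$ is $a_\sigma^{2i+1}$, which vanishes over $Y$ by Proposition~\ref{stablemaps}. By Lemma~\ref{enlarge} with $d=i+1$, the map $S^0\to F(E,R)$ vanishes over $Y$, where
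\[
 E=E_0\oplus(i+1)\chi,\qquad R=R_0\oplus(i+1)\chi.
\]
As $\dim R=2i+3\ge9$, we can apply Corollary~\ref{twosteps}(1) with $R'=R_1\oplus5\chi$. By (V1), the map $S^0\to F(E\oplus5\chi,R')$ vanishes over $Y*S(P)=S(\mu(j)L)$.

Here $E'=E\oplus5\chi=(2j-1)\chi$ and $\dim R'=2j-3$. Every real subspace of $E'$ is $G$-invariant, and the Grassmannian is connected. So the $G$-space $E'\setminus R'$ over $E'\setminus0$ depends, up to equivalence, only on $\dim R'$. By \eqref{square}, the same is true of $F(E',R')$ together with its map from $S^0$. We may therefore replace $R'$ by a totally real subspace. Lemma~\ref{pullback}(2) then shows that $S^0\to Z(2j-3,2)^\diamond$ vanishes over $S(\mu(j)L)$.

Smashing with $S^{bL}$ gives the same conclusion for the suspension of the inclusion $S(bL)\to Z(2j-3,2)*S(bL)$. Finally $\mu(j)\le10N\le b$, so
\[
 2(\mu(j)+b)-1\le2(2j-1+2b)-1,
\]
and Lemma~\ref{extend} gives (A).
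\end{proof}

\subsection{Proof of the Main Theorem}\label{mainproof}

\begin{prop}\label{honest}
For $k\ge3$ and $j\ge8k-1$, there is a $G$-map $S(\mu(j)L)\to S((2j+1)\sigma)$.
\end{prop}

\begin{proof}
Write $j=j_0+4t$ with $7\le j_0\le10$. Then $t\ge2k-2\ge4$ and $\mu(j)=\mu(j_0)+4Nt$. The map (A) with $b=4Nt$, followed by $t-1$ maps of type (B), gives a $G$-map
\[
 S(\mu(j)L)\longrightarrow Z(r,w)*S(P),\qquad r=2j_0+2t-5,\quad w=3t-1.
\]
Note that $r+2w=2j-7$ and $w\ge6k-7\ge5(k-1)$.

For $0\le i\le k-2$, apply (C) to the cyclic group of order $2^{k-i}$, and pull the resulting map back along the homomorphism $z\mapsto z^{2^i}$. This gives $G$-maps
\[
 Z(r+10i,w-5i)*S(2^{k+1-i}\lambda_i)\longrightarrow Z(r+10i+10,w-5i-5)*S(2^{k-i}\lambda_{i+1}).
\]
Their composite starts at $Z(r,w)*S(P)$ and ends at $Z(r',w')*S(4\chi)=Z(r',w'+4)$, where $r'+2w'=2j-7$. By \eqref{last}, this space maps to $S((2j+1)\sigma)$.
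\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A $G$-map $S(mL)\to S(n\sigma)$ forces $a_\sigma^n$ to vanish over $S(mL)$, so the lower bound follows from Proposition~\ref{lowerbound}.

If $m\not\equiv N,2N\pmod{4N}$, then $m\le\mu(j)$, and Proposition~\ref{honest} gives $\ell_k(m)\le2j+1$. If $m\equiv N\pmod{4N}$, then $m\le\mu(j+1)$, and so $\ell_k(m)\le2j+3$.

Finally, suppose $m\equiv2N\pmod{4N}$, so that $m=Nj$ and $j\equiv2\pmod4$. Put $j_1=8k-1$ and $j_2=j-j_1$. Both are congruent to $3$ modulo $4$, and both are at least $8k-1$. Proposition~\ref{honest} gives $G$-maps $S(Nj_sL)\to S((2j_s+1)\sigma)$ for $s=1,2$. Their join is a $G$-map $S(mL)\to S((2j+2)\sigma)$.
\end{proof}

\section{Conclusion and Discussion}\label{discussion}

We have shown that, for $m\ge16kN$, the level of a lens space agrees with its stable analogue and is detected by real equivariant $K$-theory. We end with three questions that our arguments leave open.

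\begin{enumerate}
\item What is $\ell_k(m)$ for small $m$? Formula \eqref{formula} remains a lower bound for $m\ge2$, but it is not always attained. For $k=m=3$ it equals $3$. A $G$-map $S^5\to S(3\sigma)$ would give a map $B=S^5/(\Z/8)\to\RP^2$ that is onto on fundamental groups. Pull back the principal $\mathrm{Pin}(2)$-bundle $S^3\to\RP^2$. The $\mathrm{Pin}(2)$-bundles on $B$ that induce the nontrivial double cover form a torsor over the twisted cohomology group $H^2(B;\Z_\sigma)=0$. So the pullback is the flat bundle with holonomy $\mathbf j$, and its associated $4$-plane bundle $2L^2$ has a nowhere vanishing section. But the Euler class of $2L^2$ is $4\ne0$ in $H^4(B;\Z)\cong\Z/8$. Hence $\ell_3(3)\ge4$.

\item Can the hypothesis $j\ge16k$ be replaced by a bound on $j$ that is independent of $k$? The dependence on $k$ enters only through the $k-1$ maps of type (C), each of which lowers $w$ by five.

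\item What are the levels of the spherical space forms with involution that come from generalized quaternion groups? These interpolate between the problems solved in~\cite{Stolz} and~\cite{HLSX}. Our proof of Lemma~\ref{hkills} uses that $G$ is contained in a circle, so it does not cover them.
\end{enumerate}

\appendix

\section{The Adams Spectral Sequence Calculation}\label{adams}

Here we prove Proposition~\ref{moves}. We bound the Adams filtration of an Euler class from below, and check that the $E_2$-page vanishes from that filtration on. This strategy is due to Stolz~\cite{Stolz}. Cohomology is taken with $\F_2$ coefficients, and $\mathcal A$ is the Steenrod algebra.

Let $M_2$ be the nonequivariant mod $2$ Moore spectrum. The groups $\Ext_{\mathcal A}(H^*M_2,\F_2)$ are obtained from the kernel and cokernel of $h_0$ on the Adams $E_2$-page of the sphere~\cite[Appendix A3]{Ravenel}. In stems at most $7$, they have one generator in each of the following bidegrees, written as (stem, filtration):
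\begin{equation}\label{chart}
\begin{gathered}
 (0,0),\ (1,1),\ (2,2),\ (3,1),\ (6,2),\ (7,1),\\
 (2,1),\ (3,2),\ (4,3),\ (7,2).
\end{gathered}
\end{equation}
The classes in the second row project to $h_1$, $h_1^2$, $h_1^3$ and $h_2^2$ on the top cell. In particular, the class in $(4,3)$ is $h_1$ times the class in $(3,2)$.

\begin{proof}[Proof of Proposition~\ref{moves}]
The relation $\lambda_0\preceq\lambda_1$ follows from the squaring map $S(\lambda_0)\to S(\lambda_1)$. Relations (a) and (b) for general $i$ are pulled back from the case $i=0$ for the quotient of $G$ of order $2^{k-i}$. So it remains to prove $mL\preceq V$ in the following three cases, in which $|G|\ge4$.
\[
\begin{array}{c|c|c|c}
 m&V&d=\dim V&s\\ \hline
 8&4L^2&8&4\\
 3&2L^2&4&2\\
 6&L^2\oplus L^4&4&3
\end{array}
\]
The last column will be our bound on the Adams filtration.

Let $B=S(mL)/G$, so that $H^*B=\F_2[x,u]/(x^2,u^m)$, with $x=w_1(\sigma)$ and $u=w_2(L)$. Write $D$ for Spanier-Whitehead duality, and form the homotopy orbit spectrum
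\[
 T(V)=\big(S(mL)_+\wedge S^{-V}\wedge DM\big)_{hG}.
\]
It is built from finitely many shifts of $M_2$, and the group of maps $S(mL)_+\to S^V\wedge M$ is $\pi_0DT(V)$. We must show that the class of $a_V$ in this group is zero.

The map $h$ induces zero on the Borel cohomology of $S^0$. Hence the $G/K$-Borel cohomology of $DM$ is free over $\F_2[x]$ on two generators. By the Leray-Hirsch and Thom isomorphisms, $H^*T(V)$ is free over $H^*B$ on two corresponding generators.

Our class lies in the image of $\pi_0DT(0)\to\pi_0DT(V)$. Factor $S^0\to S^V$ into $s$ maps, each of which is a suspension of either $a_{L^2}$ or the squaring map $S^{L^2}\to S^{L^4}$. On the cohomology of $T$, these induce multiplication by $w_2(L^2)=0$ and by $2=0$, respectively. Thus our class has Adams filtration at least $s$. Since $DT(V)$ is a finite $2$-torsion spectrum, it suffices to prove that its Adams $E_2$-page vanishes in stem $0$ and filtrations at least $s$.

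We have $w(V)=1$, so the Steenrod squares of the two generators of $H^*T(V)$ have coefficients in $\F_2[x]/(x^2)$. The subspace $xH^*T(V)$ is an $\mathcal A$-submodule. The quotient by it is the cohomology of $\Sigma^{-d}\CP^{m-1}_+\wedge DM_2$, and the submodule is the suspension of the quotient. Dually, $H^*DT(V)$ is an extension whose two terms are the cohomology modules of
\[
 X=\Sigma^{d}D(\CP^{m-1}_+)\wedge M_2\qquad\text{and}\qquad\Sigma^{-1}X.
\]
It is enough to prove the vanishing for these two spectra.

Filter them by the cells of $D(\CP^{m-1}_+)$. The subquotients are $\Sigma^{d-p}M_2$ for $0\le p\le2m-1$, where $p$ is even for $X$ and odd for $\Sigma^{-1}X$. Such a subquotient contributes to stem $0$ through stem $p-d\le2m-1-d$ of $M_2$.

In the first case, we need filtration at least $4$ in stems at most $7$. In the second, we need filtration at least $2$ in stems at most $1$. There are no such classes in \eqref{chart}.

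In the third case, we need filtration at least $3$ in stems at most $7$. The only candidate is the class in $(4,3)$ on the subquotient $p=8$ of $X$. Since $\Sq^2u^3=u^4$, the cell of $D(\CP^5_+)$ dual to $u^3$ is attached to the cell dual to $u^4$ by $\eta$. In the spectral sequence of the cell filtration, the first differential from $p=6$ to $p=8$ is therefore multiplication by $h_1$. It sends the class in $(3,2)$ to our candidate. So the $E_2$-page vanishes in the required range in this case too.
\end{proof}

\end{document}
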